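\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\newcounter{pphcounter}[section]
\renewcommand{\thepphcounter}{\thesection.\arabic{pphcounter}}
\newcommand{\pph}[1]{\par\bigskip\refstepcounter{pphcounter}%
\noindent\textbf{\thepphcounter.\quad #1}\ }
\newcommand{\prf}{\par\medskip\noindent\textbf{Proof.}\ }

\title{Modular D3 equations and hyperbolic area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In this note we give a short proof of a theorem of Golyshev
\cite[Theorems 4.2 and 5.1]{Go2}, announced in \cite{Go1}:
{\em An $(N,d)$-modular variation of type D3 exists if and only if $(N,d)$
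lies in the set}
$$
\cM=\{(N,1): N\le 9 \text{ or } N=11\}\;\cup\;\{(N,2): N\le 5\}\;\cup\;\{(3,3),\,(2,4)\}.
$$
The same 17 pairs label Iskovskikh's families of rank 1 Fano 3-folds, $d$ being
the index and $2d^2N$ the degree.

In \cite{Go2}, necessity comes from a separate count of singularities for each
$d$, which for $d=2$ ends with an inspection of the levels below 48. Sufficiency
comes from machine computations with the $q$-expansions of tabulated
uniformizers and Eisenstein series. We replace the former by one area identity,
and the latter by one residue computation. The identity reads
$$
\text{(a sum of non-negative local terms)}=1-\frac{d\,\mu(N)}{12}\qquad (N>1),
$$
where $\mu(N)$ is the index of $\Gamma_0(N)$ in the modular group. The ten levels
in $\cM$ are just the solutions of $\mu(N)\le 12$. We take only definitions from
\cite{Go2}.

In section 1 we write a D3 operator in terms of a quartic and a quadratic
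polynomial. This is not new: it is a form of the order 3 case of results of
Golyshev and Stienstra \cite{GS}; see also Golyshev and Vlasenko \cite{GV}. We
include the verification.

In section 2 we describe the local monodromy of a modular variation by an angle
and a sign. These monodromies were also computed by Doran, Harder, Novoseltsev
and Thompson \cite{DHNT}, who meet the same ten levels in a Hodge-theoretic
study of K3-fibred Calabi-Yau 3-folds. The number $24/\mu(N)$ is tabulated
against Fano 3-folds by Galkin \cite{Ga}.

Necessity is proved in section 3. The idea of playing the singularities off
against the degree of the quartic is Golyshev's; what we add is the comparison
with the area.

Sufficiency is proved in section 4, by twisting the symmetric square of the
uniformizing equation. That construction is classical. Lian and Yau \cite{LY}
and Doran \cite{Do} use it for K3 pencils, and it is standard in work on series
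for $1/\pi$, e.g.\ \cite{WTG}. Our point is that angles and signs alone force the
result to be of type D3, so the accessory parameters need never be found.

Section 5 is not needed for the theorem. It derives the eta-product formula
that was observed, and left unexplained, in \cite[5.5]{Go2}.

\section{D3 equations and their quartics.}

\pph{Definition.}\label{d3} \cite[2.10, 2.13]{Go2}.
Let $D=t\frac{d}{dt}$ and let $u$ be the operator $Dt$. Take numbers
$a_{kl}=a_{3-l,3-k}$, $0\le k\le l\le 3$, and put
$$
\Delta_0=1,\qquad \Delta_{l+1}=D\Delta_l-\sum_{k\le l}a_{kl}\,u^{l-k+1}\Delta_k .
$$
Thus $\Delta_4$ is the right determinant of $D-M$, where $M$ has entries
$a_{kl}u^{l-k+1}$ on and above the diagonal, $1$ just below it, and $0$
elsewhere. The operator $L$ defined by $\Delta_4=DL$ is a \emph{D3 operator}. A
local system on a Zariski open subset of the $t$-line is \emph{of type D3} if,
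away from finitely many points, it is isomorphic to the system of solutions of
such an $L$.

In \cite{Go2} the $a_{kl}$ are rational. We allow complex values, and say
\emph{over $\Q$} when they are rational.

\pph{Proposition.}\label{normal}
Let $x=1/t$, and let $\partial$ and the prime denote $d/dx$. The D3 operators are
exactly the operators $L=-\cL_{P,R}\circ t$, where
$$
\cL_{P,R}=P\partial^3+\tfrac32P'\partial^2+\left(\tfrac12P''+R\right)\partial+\tfrac12R',
$$
$P(x)$ is a monic quartic and $R(x)$ is a monic quadratic. The operator is over
$\Q$ if and only if $P,R\in\Q[x]$.

\prf Write $a,b,c,e,f,g$ for $a_{00},a_{11},a_{01},a_{12},a_{02},a_{03}$. Since
$Du=u(D+1)$, the recursion gives $\Delta_1=D-au$ and
\begin{align*}
\Delta_2={}&D^2-u\big((a+b)D+a\big)+u^2(ab-c),\\
\Delta_3={}&D^3-u\big((a+2b)D^2+(2a+b)D+a\big)\\
&+u^2\big((2ab+b^2-c-e)D+3ab-2c\big)-u^3(ab^2-bc-ae+f),\\
\Delta_4={}&D^4+u(D+\tfrac12)\big(p_1D(D+1)+r_1\big)+u^2\big(p_2(D+1)^2+r_2\big)\\
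&+p_3u^3(D+\tfrac32)+p_4u^4,
\end{align*}
where
\begin{align*}
r_1&=-2a, & p_1&=-2a-2b,\\
p_2+r_2&=a^2+6ab-4c, & p_2&=a^2+4ab+b^2-2c-e,\\
p_3&=2(a+b)(c-ab)+2ae-2f, & p_4&=(ab-c)^2-a^2e+2af-g.
\end{align*}
These equations can be solved in turn for $a,b,c,e,f,g$, as polynomials over $\Q$
in the $p_i$ and $r_i$. So the $p_i$ and $r_i$ are free parameters. Put
$p_0=r_0=1$, $r_3=r_4=0$, $P=\sum p_ix^{4-i}$ and $R=\sum r_ix^{2-i}$. From
$u^i=Dt^i(D+1)\cdots(D+i-1)$ we get, for every $m$,
$$
L(t^m)=\sum_{i=0}^4\left(m+\tfrac i2\right)\big(p_i(m+1)(m+i-1)+r_i\big)\,t^{m+i}.
$$
Applying $\cL_{P,R}=\partial(P\partial+\frac12P')\partial+R\partial+\frac12R'$ to
$x^{-m-1}$ gives the same sum with the opposite sign. \qed

\medskip
In particular $L$ and $\cL_{P,R}$ have the same monodromy. From now on we work on
the $x$-line.

\pph{Corollary.}\label{local}
Let $\xi\in\C$ and $n=\ord_\xi P$. The monodromy of $\cL_{P,R}$ around $\xi$ has
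determinant $(-1)^n$. It is trivial if $n=0$, and has eigenvalues $1,1,-1$ if
$n=1$.

\prf The Wronskian is a constant multiple of $P^{-3/2}$. If $n=0$, the point is
non-singular. If $n=1$, it is regular singular, and the indicial polynomial is
$\rho(\rho-1)(\rho-2)+\frac32\rho(\rho-1)=\rho(\rho-1)(\rho-\frac12)$. \qed

\medskip
No regularity at the multiple roots of $P$ has been assumed.

\section{Angles and signs of a modular variation.}

\pph{The variation.}\label{variation} \cite[3.2]{Go2}.
Let $G\subset PSL_2(\R)$ be generated by $\Gamma_0(N)$ and
$W\colon\tau\mapsto-1/(N\tau)$, and let $Y=X_0(N)^W$ be its compactified modular
curve. It is part of the definition that $Y$ is rational. Choose a coordinate $z$
on $Y$ with its pole at the cusp $i\infty$; the coordinate $T$ of \cite{Go2} is
$1/z$. For $N>1$ let $\sigma$ be the double cover $X_0(N)\to Y$. For $N=1$ let
$\sigma$ be the double cover of $Y$ branched at the two elliptic points.

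Let $V$ be the symmetric square of the tautological projective representation of
$G$, twisted by the quadratic character of $\sigma$. It is a rank 3 local system
on the complement of the cusps and elliptic points in $Y$. (For $N>1$ the twist
means that $W$ acts by $-\Sym^2W$, as in the representation $\psi$ of
\cite{Go2}.) The \emph{$(N,d)$-modular variation} $V_d$ is the pullback of $V$
under $z=x^d$, that is, under $T=t^d$. It is self-dual, so it does not matter
whether solutions or horizontal sections are used in \ref{d3}.

\pph{Angles and signs.}\label{angles}
A finite point of the $z$-line has \emph{angle} $\theta=1/m$ if it comes from a
point of the upper halfplane whose stabilizer in $G$ has order $m$, and
$\theta=0$ if it is a cusp. It has \emph{sign} $\eps=-1$ if $\sigma$ is branched
over it, and $\eps=1$ if not. We call the point \emph{ordinary} if
$(\theta,\eps)=(1,1)$, \emph{simple} if $(\theta,\eps)=(\frac12,-1)$, and
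\emph{exceptional} otherwise.

A point $\xi\ne0$ of the $x$-line inherits the angle and sign of $z=\xi^d$. If
$z=0$ has angle and sign $(\theta,\eps)$, then $x=0$ is given
$(d\theta,\eps^d)$.

Regard $\tau$ as a multivalued function of $x$, and let $\xi\in\C$ have angle
$\theta$ and sign $\eps$. By the usual description of local coordinates on $Y$,
some M\"obius transform of $\tau$ has near $\xi$ the form
\begin{equation}\label{chart}
\begin{cases}
(x-\xi)^{\theta}\cdot(\text{holomorphic unit}) & \text{if } \theta>0,\\
\log(x-\xi)+(\text{holomorphic}) & \text{if } \theta=0.
\end{cases}
\end{equation}
Hence \emph{the monodromy of $V_d$ around $\xi$ has eigenvalues $\eps$ and
$\eps\exp(\pm2\pi i\theta)$, and it is not semisimple if $\theta=0$.}

\pph{The area.}
Let $2\pi A>0$ be the hyperbolic area of a fundamental domain of $G$. Then
$A=1/6$ for $N=1$, and
$$
A=\frac{\mu(N)}{12},\qquad \mu(N)=N\prod_{p\mid N}\left(1+\frac1p\right),
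\qquad\text{for } N>1.
$$
The Gauss-Bonnet formula in genus zero \cite[Theorem 2.20]{Sh} states that
$A=-2+\sum(1-\theta)$, the sum being over all points of $Y$. The cusp $z=\infty$
contributes $1$, so the finite points of the $z$-line contribute $1+A$. Passing
to the $x$-line multiplies this sum by $d$ and subtracts $d-1$ at the origin.
Therefore
\begin{equation}\label{area}
\sum_{\xi\in\C}\big(1-\theta(\xi)\big)=1+dA .
\end{equation}

\pph{Proposition.}\label{ten}
Let $N\le9$ or $N=11$. Then $Y$ is rational. For $N=11$ the $z$-line has $s=4$
simple points and no exceptional point. For $N\le9$ it has $s$ simple points and
exactly one exceptional point, of sign $(-1)^s$ and angle $\theta_0$, where
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc|ccccc}
N&1&2&3&4&5&6&7&8&9\\ \hline
s&1&1&1&1&2&2&2&2&2\\
\theta_0&\frac13&\frac14&\frac16&0&\frac12&0&\frac13&0&0
\end{array}
$$

\prf For $N=1$ the simple point is $j=1728$ and the exceptional one is $j=0$.

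Let $N>1$. Recall \cite[Propositions 1.40, 1.43]{Sh} that the numbers $\nu_2$,
$\nu_3$ of elliptic points of order 2 and 3 on $X_0(N)$ are the numbers of roots
of $v^2+1$ and $v^2+v+1$ modulo $N$, that there are
$\nu_\infty=\sum_{k\mid N}\varphi(\gcd(k,N/k))$ cusps, and that the genus is
$1+\mu/12-\nu_2/4-\nu_3/3-\nu_\infty/2$. So the genus is $0$ for $N\le9$ and $1$
for $N=11$. Call a point of $X_0(N)$ \emph{special} if it is elliptic, or is a
cusp other than $0$ and $i\infty$. The special points are:
\begin{itemize}
\item for $N=2,3,4$, a single point (of order 2, of order 3, a cusp, respectively);
\item for $5\le N\le9$, two points (of order 2 if $N=5$, of order 3 if $N=7$,
cusps otherwise);
\item for $N=11$, none.
\end{itemize}

The involution $W$ exchanges $0$ and $i\infty$ and permutes the special points.
It fixes $i/\sqrt N$. This point is not special, as it is equivalent under the
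modular group to $i\sqrt N$, an interior point of the standard fundamental
domain. By Riemann-Hurwitz, $Y$ is rational, and $W$ has two fixed points if
$N\le9$ and four if $N=11$.

A non-special point other than $0,i\infty$ has a simple image in $Y$ if it is
fixed by $W$, and an ordinary image if it is not. This settles $N=11$. A single
special point must be the second fixed point of $W$. Then $s=1$, the sign is
$-1$, and the angle $\frac12$, $\frac13$ or $0$ is halved. Two special points
cannot both be fixed, so they are exchanged. Then $s=2$, the sign is $1$, and
the angle is unchanged. \qed

\pph{Definition.}\label{adapted}
A monic quartic $P$ is \emph{adapted} to $V_d$ if at every $\xi\in\C$ the order
$n=\ord_\xi P$ satisfies
$$
(-1)^n=\eps(\xi),\qquad\text{and}\qquad \theta(\xi)=1-\frac n2\quad\text{if } n\le1 .
$$
We shall see that $V_d$ is of type D3 if and only if it has an adapted quartic.

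\section{The seventeen pairs: necessity.}

\pph{Proposition.}\label{bound}
If $V_d$ has the same monodromy as $\cL_{P,R}$, then $dA\le1$ and $P$ is adapted
to $V_d$.

\prf Put $n(\xi)=\ord_\xi P$ and $\delta(\xi)=\theta(\xi)-1+n(\xi)/2$. Compare
\ref{local} with \ref{angles}. The determinants give $\eps=(-1)^n$. If $n=0$, the
monodromy is trivial, so $\theta\in\{1,2,\dots\}$. If $n=1$, the eigenvalues give
$\exp(2\pi i\theta)=-1$, so $\theta\in\{\frac12,\frac32,\dots\}$. In both cases
$\delta$ is a non-negative integer. If $n\ge2$, then $\delta\ge\theta\ge0$. Now
$\sum n(\xi)=4$, so \eqref{area} becomes
$$
\sum_{\xi\in\C}\delta(\xi)=1-dA .
$$
Hence $dA\le1$. Moreover every $\delta(\xi)$ is less than $1$, so $\delta(\xi)=0$
whenever $n(\xi)\le1$. \qed

\pph{Theorem.}\label{necessary}
If $V_d$ is of type D3 for some choice of $z$, even with complex $a_{kl}$, then
$(N,d)\in\cM$.

\prf If $N>1$, then $N+1\le\mu(N)\le12$ by \ref{bound}. As $\mu(10)=18$, we have
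$N\le9$ or $N=11$. This is all that is claimed for $d=1$.

Let $d\ge2$, and let $P$ be the adapted quartic. At least $s-1$ simple points of
the $z$-line are non-zero, and each of them lifts to $d$ roots of $P$. This
excludes $N=11$, since $3d>4$. So $N\le9$. If the exceptional point were
non-zero, it would lift to $d$ roots of multiplicity at least $2$ and of the
parity of $s$, hence of multiplicity at least $4-s$. We would again have
$$
\deg P\ge d(s-1)+d(4-s)=3d>4 .
$$
So the exceptional point is $z=0$. Then all the simple points are non-zero, and
$$
sd+n(0)\le4,\qquad n(0)\equiv sd \pmod 2 .
$$
If $(s,d)=(1,2)$, then $N\le4$. Otherwise $(s,d)$ is $(1,3)$, $(1,4)$ or $(2,2)$,
and $n(0)$ is $1$, $0$ or $0$ respectively. The condition $d\theta_0=1-n(0)/2$
gives $\theta_0=\frac16$, $\frac14$ or $\frac12$. By \ref{ten}, $(N,d)$ is
$(3,3)$, $(2,4)$ or $(5,2)$. \qed

\section{The seventeen pairs: sufficiency.}

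\pph{The uniformizing equation.}\label{schwarz}
Let $S=h'-\frac12h^2$, where $h=\tau''/\tau'$, be the Schwarzian derivative of
$\tau(x)$. It does not change under M\"obius transformations of $\tau$, so it is
single-valued and can be computed from \eqref{chart}. In both cases of
\eqref{chart} the derivative is $(x-\xi)^{\theta-1}$ times a unit. Hence
\begin{equation}\label{pole}
S=\frac{1-\theta(\xi)^2}{2(x-\xi)^2}+O\Big(\frac1{x-\xi}\Big),
\end{equation}
and $S$ is holomorphic at $\xi$ if $\theta(\xi)=1$. At the cusp $x=\infty$ the
derivative $\tau'$ is $x^{-1}$ times a unit, so $S=\frac12x^{-2}+O(x^{-3})$.

The functions $(\tau')^{-1/2}$ and $\tau(\tau')^{-1/2}$ solve Schwarz's equation
$y''+\frac12Sy=0$. Their products $1/\tau'$, $\tau/\tau'$, $\tau^2/\tau'$ are
therefore a basis of solutions of its symmetric square
$$
\partial^3+2S\partial+S',
$$
which is Fuchsian by the estimates above. Substituting
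$(\alpha\tau+\beta)/(\gamma\tau+\kappa)$, of determinant $1$, for $\tau$ turns
$\tau^k/\tau'$ into $(\alpha\tau+\beta)^k(\gamma\tau+\kappa)^{2-k}/\tau'$. So the
monodromy of this operator is that of $V_d$ without the quadratic twist.

\pph{Proposition.}\label{construct}
Let $P$ be adapted to $V_d$. Then
$$
R=2SP+P''-\frac{3P'^2}{4P}
$$
is a monic quadratic polynomial, and $\cL_{P,R}$ is a Fuchsian operator with the
same monodromy as $V_d$.

\prf Put $w=\sqrt P$, so that $R=2SP+2ww''-w'^2$. Then
\begin{align*}
w\circ(\partial^3+2S\partial+S')\circ w
&=P\partial^3+3ww'\partial^2+(3ww''+2SP)\partial+ww'''+(SP)'\\
&=\cL_{P,R}.
\end{align*}
This operator is Fuchsian, with solutions $\tau^k/(\tau'w)$, $k=0,1,2$. A small
loop around $\xi$ multiplies $w$ by $\eps(\xi)$, and such loops generate the
fundamental group of the punctured $x$-line. So $w$ supplies exactly the
quadratic twist, and the monodromy is that of $V_d$.

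It remains to examine $R$. Let $n=\ord_\xi P$. If $n=0$, then $\theta=1$, so $S$
and $R$ are holomorphic at $\xi$. If $n\ge2$, then $SP$ and $P'^2/P$ are both
holomorphic at $\xi$. If $n=1$, then $\theta=\frac12$, and by \eqref{pole} the
function $R$ has at most a simple pole, with residue
$$
2\cdot\tfrac38P'(\xi)-\tfrac34P'(\xi)=0 .
$$
Thus $R$ is entire. At infinity, $R=(1+12-12)x^2+O(x)$. \qed

\pph{Theorem.}\label{sufficient}
For each $(N,d)\in\cM$ there is a coordinate $z\in q^{-1}+\Q[[q]]$ on $Y$, where
$q=\exp(2\pi i\tau)$, for which $V_d$ is of type D3 over $\Q$.

\prf By \ref{ten}, $Y$ is rational. Put the origin $z=0$ at the exceptional point
if $N\le9$, and at an ordinary point if $N=11$. Let $z_1,\dots,z_s$ be the simple
points. We have $sd\le4$ throughout $\cM$, so we may set
$$
P=x^{4-sd}\prod_{i=1}^s(x^d-z_i).
$$
The conditions of \ref{adapted} clearly hold at every $\xi\ne0$. The sign at
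$x=0$ is $(-1)^{sd}$, as required. The condition on the angle at $x=0$ is void
unless $sd\ge3$, that is, unless $(N,d)$ is $(11,1)$, $(5,2)$, $(2,4)$ or
$(3,3)$. In the first three cases the order of $P$ is $0$ and the angle is $1$.
In the last case the order is $1$ and the angle is $\frac12$. So $P$ is adapted,
and $V_d$ is of type D3 by \ref{construct} and \ref{normal}.

We check that all this can be done over $\Q$. For $N=1$ take $z=j$, so that
$z_1=1728$. For $N>1$ use the standard model of $X_0(N)$ over $\Q$. Its function
field is $\Q(j(\tau),j(N\tau))\subset\Q((q))$, the involution $W$ exchanges the
two generators, and the cusp $i\infty$ is rational. So $Y$ has a coordinate
$z\in q^{-1}+\Q[[q]]$ defined over $\Q$. The fixed points of $W$, the cusps (the
poles of $j$) and the elliptic points (the unramified points of $j$ over $0$ and
$1728$) form three Galois-stable sets. Hence the set of simple points is
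Galois-stable, and the exceptional point, being unique, is rational. A rational
shift of $z$ now puts the origin where we want it, and then $P\in\Q[x]$.

Finally, $q\in\Q[[1/x]]$, so $2\pi i\tau'=q'/q$ lies in $\Q((1/x))$. So do $S$
and the polynomial $R$. By \ref{normal}, the $a_{kl}$ are rational. \qed

\pph{Remark.}
As in \cite{Go2}, the constant term of $z$ has to be chosen. The proof of
\ref{necessary} shows that for $d>1$ ours is the only possible choice. For $d=1$
any choice will do, since translations of $x$ preserve the shape of $\cL_{P,R}$.

\pph{Remark.}
Both theorems remain true if ``of type D3'' is read, as in \cite[2.13(i)]{Go2},
as an isomorphism of D-modules away from finitely many points. For
\ref{necessary} this only strengthens the hypothesis. For \ref{sufficient}, our
operator is Fuchsian and the Gauss-Manin connection of the modular family is
regular, and regular connections with isomorphic monodromy are isomorphic
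\cite{De}.

\pph{Example.}
For $(N,d)=(2,4)$ we have $P=x^4-z_1$. The series $x^2S$ involves only powers of
$x^{-4}$, so $R=x^2$, and
$$
L=D^3-z_1t^4(D+1)(D+2)(D+3).
$$
Up to the scale of $t$, this is the operator listed for $\mathbb{P}^3$ in
\cite[5.8]{Go2}.

\section{The eta-product formula revisited.}

\pph{Proposition.}
The operator $L$ constructed in \ref{sufficient} has the solution
$$
\Phi=-\frac qz\,\frac{dz}{dq}\,\prod_{i=1}^s\Big(1-\frac{z_i}z\Big)^{-1/2}
=\eta(\tau)^2\,\eta(N\tau)^2\,z^{(N+1)/12}=1+O(q).
$$
In particular $\Phi$, as a function of $\tau$, does not depend on $d$.

\prf By \ref{normal} and the proof of \ref{construct}, $L$ annihilates
$x/(\tau'\sqrt P)$. This is a constant multiple of the first expression, which we
take as the definition of $\Phi$. Then $\Phi^2$ is a meromorphic modular form of
weight 4 for $G$. It is finite and non-zero over every ordinary point $z\ne0$. The
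same holds over a simple point $z_i$, where $z-z_i$ has a double zero in $\tau$
and $dz/d\tau$ has a simple zero. There are no other points with $z\ne0,\infty$.

The form $(\eta(\tau)\eta(N\tau))^{24}$ has weight 24 for $G$ and no zeros in the
upper halfplane. So $\Phi^{12}/(\eta(\tau)\eta(N\tau))^{24}$ is a rational
function of $z$ with no zeros or poles away from $0$ and $\infty$. Its expansion
begins with $q^{-N-1}$, so it equals $z^{N+1}$. \qed

\pph{Remark.}
The formula thus reflects the fact that $Y$ has at most one exceptional point.
We have not addressed the separate assertion \cite[6.2]{Go2} that the $a_{kl}$
are, up to a scalar shift, Gromov-Witten invariants of the corresponding Fano
3-fold.

\end{document}
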